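\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem*{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}

\title{Control of the wavelength and amplitude of a polymer gel surface by an external temperature field, and its exact limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study theoretically how far a substrate temperature field can control the surface of a gel during radical polymerization. Experiments with heating wires have controlled the direction of a surface pattern, but neither its wavelength nor its amplitude. We consider the fast scavenging model of oxygen inhibition, in which the gel surface is the boundary of the oxygen-free region. For any steady stripe heating, we solve both this free boundary problem and its inverse problem exactly. This gives a necessary and sufficient condition for a wavelength $\lambda$ and an amplitude to be attainable within a given temperature window. The largest steady amplitude is exponentially small at short $\lambda$. We then show that heating in successive steps raises it to order $\lambda^2$, and we find the sharp coefficient and an optimal heater. Finally, we prove that successive heating can write any sufficiently shallow and gently curved three dimensional relief. Thus both length scales of the written surface are controllable in the model. The spontaneous corrugation seen in the experiments is not modeled.
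\end{abstract}

\section{Introduction}

Many soft materials acquire a shape without any mold \cite{Cross}. Polymer gels are a familiar example, since swelling can cover their surfaces with folds \cite{Tanaka}. To make use of such surfaces, one wants to choose the direction, the spacing and the height of the pattern separately.

A gel surface can also become patterned while the gel is being made. Katsuragi found millimeter sized patterns on poly-acrylamide slabs polymerized in contact with air \cite{Katsuragi}. Ambient oxygen, which inhibits radical polymerization, is required for them. Their wavelength \cite{Katsuragi} and their apparent roughness \cite{MizoueESR} follow empirical scalings in the conditions of the whole sample.

Mizoue et al.\ tried to control this pattern locally by an array of heating wires \cite{Mizoue}. The stripes followed the wires. However, the wavelength stayed near $2$ mm and the roughness near $0.1$ mm for wire intervals from $5$ to $30$ mm. They concluded that a temperature field controls the global structure and not the length scales.

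Other means of control are known. Wrinkles on oxygen-inhibited films can be tuned through the thickness and the curing conditions \cite{Guvendiren,Chandra}. In photopolymerization, the thickness of the inhibited layer is well understood \cite{Dendukuri,Tumbleston}, and patterned light combined with oxygen diffusion gives three dimensional (3D) shapes \cite{Shim,Pasturel}. Light, however, is projected into the sample, whereas substrate heat enters by conduction and loses its fine structure on the way. A thermal inverse problem has been solved for a different mechanism, the thermocapillary deformation of a thin liquid film \cite{Eshel}. To our knowledge, it has not been determined which gel surfaces a bounded substrate temperature can produce.

In this paper we address that question for the surface at which oxygen stops the gelation. First, we calculate this surface exactly for arbitrary stripe heating. Next, we determine all wavelengths and amplitudes that steady stripe heating can reach. We then show how heating in steps overcomes the steady limit. Finally, we treat general 3D reliefs. All results are derived within the model of the next section, and no experiment or simulation is reported.

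\section{Model}
\subsection{Materials and kinetics}

The pre-gel solution fills a slab $0<z<H$. Here $z$ is the depth below the air, and $\bx=(x,y)$ is the lateral position. We make four assumptions.
\begin{enumerate}
\item The solution is at rest. The thermal conductivity and the oxygen permeability $K$ are constant, and are the same in the solution and in the gel. Reaction heat and heat loss to the air are neglected.
\item Initiator and monomer are in excess. Radicals are generated at the rate $f_0\exp[\beta(T-T_0)]$, which is the Frank-Kamenetskii form of the Arrhenius law.
\item Oxygen scavenges every radical wherever it is present. Gel forms only where oxygen is absent.
\item Each temperature field is held until the gel has set. The initial and switching transients are too short to make gel. Gel, once formed, stays in place.
\end{enumerate}

The floor temperature can be chosen in a window $T_1\le T\le T_2$ with midpoint $T_0$. We put $\tau=\beta(T-T_0)/2$ and $M=\beta(T_2-T_1)/4$. Then $\tau$ is the bounded solution of
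\begin{equation}
\nabla^2\tau=0,\qquad \tau_z|_{z=0}=0,\qquad \tau|_{z=H}=b(\bx),\qquad |b|\le M .
\label{heat}
\end{equation}
The function $b$ is the control. The field $\tau$ extends evenly to $|z|<H$ and satisfies $|\tau|\le M$. A Fourier mode of $b$ with wave number $q$ is multiplied by $\cosh qz/\cosh qH$. For stripe heating $b=b(x)$, the Poisson formula of the strip \cite{Widder} reads
\begin{equation}
\tau(x,z)=\int P_z(x-x')\,b(x')\,dx',\qquad
P_z(x)=\frac{1}{2H}\,\frac{\cos\frac{\pi z}{2H}\cosh\frac{\pi x}{2H}}{\sinh^2\frac{\pi x}{2H}+\cos^2\frac{\pi z}{2H}} .
\label{poisson}
\end{equation}

Let $u\ge0$ be the partial pressure of dissolved oxygen divided by its ambient value $p_0$. The oxygen balance is the classical obstacle problem \cite{Crank,Caffarelli},
\begin{equation}
\nabla^2u=F\,\mathbf 1_{\{u>0\}},\qquad F=\frac{2}{\delta^2}\,e^{2\tau},\qquad u|_{z=0}=1,\qquad u_z|_{z=H}=0 ,
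\label{oxygen}
\end{equation}
where $u$ is bounded and $u$ and $\nabla u$ are continuous. The length $\delta=(2Kp_0/f_0)^{1/2}$ is the thickness of the inhibited layer at the uniform temperature $T_0$. It is adjustable through $p_0$. We assume throughout that
\begin{equation}
\delta e^{M}<H ,
\label{standing}
\end{equation}
so that a gel forms on the floor even at the lowest temperature.

Equation (\ref{oxygen}) obeys a comparison principle: $F_1\ge F_2$ implies $u_1\le u_2$. Indeed, $u_1>0$ wherever $u_1>u_2$, so $\max(u_1-u_2,0)$ is subharmonic. It is bounded, vanishes at the top and has no flux at the floor, and hence it is zero. In particular, the solution is unique.

We write $\Omega=\{u>0\}$ for the liquid layer and $\Gamma$ for the gel surface beneath it. The depth of the uppermost gel point at $\bx$ is $h(\bx)$. This is the profile that a displacement sensor would record after the liquid is removed. The crest depth is $h_0=\inf h$, and the amplitude is $A=\sup h-\inf h$. The wavelength $\lambda$ is the least period of the surface.

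\subsection{Exact calculation of the surface}

For stripe heating, the nonlinear problem (\ref{oxygen}) can be solved by one integration. Put $\zeta=x+iz$. Since $\tau$ is harmonic and even in $z$, there is an analytic function $W(\zeta)$ in $|z|<H$ that has real part $\tau$ and is real on $z=0$. We define
\begin{equation}
\Phi(\zeta)=\int_0^\zeta e^{W(\zeta')}\,d\zeta',\qquad \psi=\mathrm{Im}\,\Phi .
\end{equation}
Then $\psi$ is harmonic, $\psi=0$ on $z=0$, and $|\nabla\psi|=e^\tau$.

\begin{result}\label{r1}
(a) For any stripe heating, $\Gamma$ is the branch of the level curve $\psi=\delta$ reached from the top along the gradient lines of $\psi$. It is an analytic curve, and
\begin{equation}
u=(1-\psi/\delta)^2\quad\text{in }\Omega .
\label{exact}
\end{equation}
(b) Conversely, let a smooth curve $\Gamma$ divide the slab into an upper layer $\Omega$ and a lower part, at a positive distance from both walls. Let $\psi_\Gamma$ be the bounded harmonic function in $\Omega$ that equals $0$ on the top and $\delta$ on $\Gamma$. Then $\Gamma$ is produced by a steady stripe heating if and only if
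\begin{equation}
\tau=\ln|\nabla\psi_\Gamma|
\label{inverse}
\end{equation}
continues to a harmonic function in the whole slab with $|\tau|\le M$. The heating is unique, and it is the floor value of this function.
\end{result}

\begin{proof}
(a) The gradient line starting from a top point $x_0$ solves $d\zeta/ds=i/\Phi'(\zeta)$. On this line $\Phi=\Phi(x_0)+is$, so $\psi=s$ and the line never returns to the top. Its speed is at most $e^M$. By (\ref{standing}), it does not reach the floor for $s\le\delta$.

Since $\Phi$ maps the real axis increasingly onto itself, these lines define a map $Z$ of the strip $0\le\mathrm{Im}\,w\le\delta$ into the slab, with $\Phi(Z(w))=w$. This map is analytic and one-to-one, and it tends to infinity with $w$. Its image is therefore the layer between the top and the simple analytic curve $\Gamma=Z(\mathbb R+i\delta)$.

Define $u$ by (\ref{exact}) in this layer and by $u=0$ below it. Then $u=1$ on the top, $u>0$ in the layer, and $u=|\nabla u|=0$ on $\Gamma$. Because $\psi$ is harmonic, $\nabla^2u=2|\nabla\psi|^2/\delta^2=F$ in the layer. Thus $u$ is the unique solution of (\ref{oxygen}).

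(b) If $b$ produces $\Gamma$, then $\psi=\psi_\Gamma$ by uniqueness for the Dirichlet problem. This proves (\ref{inverse}), which fixes $\tau$ in $\Omega$ and hence everywhere. Conversely, suppose that the continuation exists. The function $\psi_\Gamma$ extends oddly across the top, so $\tau$ is even. Being bounded and harmonic, $\tau$ solves (\ref{heat}) with its floor value $b$. The computation in (a) shows that $(1-\psi_\Gamma/\delta)^2$, extended by zero, solves (\ref{oxygen}).
\end{proof}

The underlying identity is classical: a conformal map multiplies the Laplacian by $|\Phi'|^2$. It is used for transport problems in Ref.~\cite{Bazant} and for weighted quadrature domains in Refs.~\cite{GravenMakarov,Graven}. The observation needed here is that the rate factor $e^{2\tau}$ is exactly such a multiplier, and that the insulated top remains straight under the map.

\section{Results}

We begin with a wire array. By Result \ref{r1}, the surface is a stripe pattern parallel to the wires. The heating and the surface determine each other, so they have the same least period. A floor temperature of period $d$ therefore writes a relief of wavelength $d$.

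There is also a local law. Let $\mathbf n=e^{-\tau}\nabla\psi$ be the unit normal pointing into the gel. The curvature of $\Gamma$, taken positive at a crest, is $-\nabla\cdot\mathbf n$. Since $\nabla^2\psi=0$, it equals
\begin{equation}
\kappa=\frac{\partial\tau}{\partial n}=\frac{\beta}{2}\,\frac{\partial T}{\partial n}.
\label{curv}
\end{equation}
Mizoue et al.\ suggested that the temperature gradient is essential in their patterns \cite{Mizoue}. For the written surface, its role is given exactly by (\ref{curv}).

\subsection{Wavelength control}

We now ask which wavelengths can be written with a given amplitude by steady heating. Put $k=2\pi/\lambda$. For $0\le\phi\le1$, let $b_\phi$ be the square wave of period $\lambda$ that equals $M$ on $|x|<\phi\lambda/2$ and $-M$ on the rest of the period. Its fields on the hot line $x=0$ and on the cold line $x=\lambda/2$ are
\begin{equation}
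\tau_\pm(z)=M(2\phi-1)+\frac{4M}{\pi}\sum_{n\ge1}(\pm1)^n\,\frac{\sin n\pi\phi}{n}\,\frac{\cosh nkz}{\cosh nkH}.
\label{taupm}
\end{equation}
We define two depths $z_\pm$ and an amplitude $A_{\max}$ by
\begin{equation}
\int_0^{z_\pm}e^{\tau_\pm(z)}\,dz=\delta,\qquad A_{\max}(\lambda)=\max_{0\le\phi\le1}\,(z_--z_+).
\label{amax}
\end{equation}

\begin{result}\label{r2}
A steady stripe heating can produce a surface of wavelength $\lambda$ and amplitude $A>0$ if and only if $A\le A_{\max}(\lambda)$. The limit is positive for every $\lambda$, is attained by a square wave, and tends to $2\delta\sinh M$ as $\lambda\to\infty$. Every such surface with crest depth $h_0$ satisfies
\begin{equation}
A\le\tfrac12Me^{2M}\,\lambda\,\exp\!\left[-\frac{2\pi(H-h_0)}{\lambda}\right].
\label{expbound}
\end{equation}
\end{result}

\begin{proof}
If $\Gamma$ has period $\lambda$, so does $b$. Write the mean of $b$ as $\bar b=M(2\phi-1)$.

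The periodic kernel $\sum_nP_z(x+n\lambda)$ is even and nonincreasing on $(0,\lambda/2)$. To see this, take smooth periodic floor data with these two properties. Then $\tau_x$ is harmonic, vanishes on $x=0$ and $x=\lambda/2$, and is nonpositive on $z=\pm H$. Thus $\tau_x\le0$ between the two lines. Letting the data concentrate at $x=0$ gives the claim.

At fixed mean, the integral (\ref{poisson}) is therefore largest when $b=M$ on the interval of length $\phi\lambda$ centered at $x$. It is smallest when this interval is centered at $x+\lambda/2$. Hence
\[
\tau_-(z)\le\tau(x,z)\le\tau_+(z).
\]
Now take a point $(x,z)$ of $\Gamma$. Integration along the vertical line gives
\begin{equation}
\delta=\psi(x,z)\le\int_0^ze^{\tau(x,z')}\,dz'\le\int_0^ze^{\tau_+(z')}\,dz' ,
\label{vertical}
\end{equation}
so $z\ge z_+$. The gradient line that ends at this point crosses every depth between $0$ and $z$. With $l$ its arc length,
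\[
\delta=\int e^\tau\,dl\ge\int_0^ze^{\tau_-(z')}\,dz' ,
\]
so $z\le z_-$. This proves $A\le z_--z_+\le A_{\max}$.

For $b=b_\phi$, the lines $x=0$ and $x=\lambda/2$ are gradient lines by symmetry. Thus $h(0)=z_+$ and $h(\lambda/2)=z_-$, and equality holds. The periodic kernel is analytic and not constant, so $\tau_+>\tau_-$ for $0<\phi<1$. Hence $A_{\max}>0$.

For the optimal $\phi$, the controls $\bar b+s(b_\phi-\bar b)$ with $0<s\le1$ are square waves of least period $\lambda$. Their amplitudes are given by (\ref{amax}) with $\tau_\pm$ replaced by $\bar b+s(\tau_\pm-\bar b)$. They depend continuously on $s$ and fill the interval $(0,A_{\max}]$.

We always have $\delta e^{-M}\le z_\pm\le\delta e^{M}$. For $\phi=1/2$ and $\lambda\to\infty$, we have $\tau_\pm\to\pm M$. This gives the long wave limit.

Finally, (\ref{taupm}) and (\ref{amax}) give
\begin{align*}
e^{-M}(z_--z_+)&\le\int_{z_+}^{z_-}e^{\tau_-}dz=\int_0^{z_+}(e^{\tau_+}-e^{\tau_-})\,dz\le e^M\int_0^{z_+}(\tau_+-\tau_-)\,dz\\
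&=\frac{8Me^M}{\pi k}\sum_{n\ \mathrm{odd}}\frac{\sin n\pi\phi}{n^2}\,\frac{\sinh nkz_+}{\cosh nkH}\le\frac{\pi Me^M}{k}\,e^{-k(H-z_+)} .
\end{align*}
In the last step we used $\sum_{n\ \mathrm{odd}}n^{-2}=\pi^2/8$. Since $z_+\le h_0$, we obtain (\ref{expbound}).
\end{proof}

Below the curve $A_{\max}(\lambda)$, the two length scales can be chosen independently. The period of the heater fixes $\lambda$, and its contrast fixes $A$.

As an illustration, take $H=2$ mm and the window $25$--$40\,^\circ$C, as in Ref.~\cite{Mizoue}. We assume $\beta=0.08$ K$^{-1}$, an activation energy of about $60$ kJ/mol, so that $M=0.3$. For a crest at $h_0=1$ mm, Eq.~(\ref{expbound}) allows at most $24\ \mu$m at $\lambda=2$ mm and about $0.5\ \mu$m at $\lambda=1$ mm. No steady stripe heater in this window could then compete with a spontaneous roughness of $0.1$ mm at such wavelengths.

\subsection{Amplitude control}

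Next, we show that the exponential loss in (\ref{expbound}) can be avoided. Gelation is irreversible. If fields $b_j$ with surfaces $h_j$ are applied one after another, the final surface is
\begin{equation}
h=\inf_jh_j .
\label{envelope}
\end{equation}
A fine pattern can thus be assembled from broad crests. The idea is analogous to multiple patterning in optical lithography, and the question is how much it can gain here.

We consider sequences of parallel stripe fields, not necessarily periodic, in which the final crest depth $h_0$ is reached in some step. Define
\begin{equation}
\kappa_*=\frac MH\tan\frac{\pi h_0}{2H}.
\end{equation}

\begin{result}\label{r3}
Fix $H$, $M$ and $0<h_0\le He^{-M}$. Among all such sequences, and all $\delta$ satisfying (\ref{standing}), that give a surface of wavelength $\lambda$ and crest depth $h_0$, the supremum of the amplitude is
\begin{equation}
A_{\mathrm{seq}}(\lambda)=\frac{\kappa_*\lambda^2}{8}+O(\lambda^3)\qquad(\lambda\to0).
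\label{seq}
\end{equation}
The leading term is attained by a single hot strip that is moved by $\lambda$ in each step. Its half width $a$ is given by
\begin{equation}
\sinh\frac{\pi a}{2H}=\cos\frac{\pi h_0}{2H}.
\label{width}
\end{equation}
\end{result}

\begin{proof}
We first bound the curvature of a crest at $(0,h_0)$. By (\ref{curv}), it is
\[
\tau_z(0,h_0)=\int\partial_zP_z(x)\big|_{z=h_0}\,b(x)\,dx .
\]
Put $S=\sinh(\pi x/2H)$ and $c=\cos(\pi z/2H)$. Then $P_z$ is proportional to $c/(S^2+c^2)$, and $c$ decreases with $z$. Thus $\partial_zP_z$ has the sign of $c^2-S^2$. The integral is largest for $b=M$ on $|x|<a$ and $b=-M$ elsewhere, with $a$ given by (\ref{width}). For this strip, integration of (\ref{poisson}) gives
\begin{equation}
\tau(0,z)=-M+\frac{4M}{\pi}\arctan\frac{\cos(\pi h_0/2H)}{\cos(\pi z/2H)} .
\label{strip}
\end{equation}
Its derivative at $z=h_0$ is $\kappa_*$. No crest at this depth can therefore have a larger curvature.

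For the upper bound in (\ref{seq}), take the step $j$ that makes the highest crest, and place that crest at $x=0$. In $z\le(H+h_0)/2$, every derivative of $\tau$, and hence of $\psi$, is bounded in terms of $H$, $M$ and $h_0$ only. At the crest, $\psi_x=0$ and $\psi_z\ge e^{-M}$. By the implicit function theorem, $\Gamma_j$ is a graph with a uniformly bounded third derivative over an interval of uniform size. On that interval,
\[
h(x)\le h_j(x)\le h_0+\tfrac12\kappa_*x^2+C|x|^3 .
\]
The final surface takes all its values in $|x|\le\lambda/2$. This gives $A\le\kappa_*\lambda^2/8+C\lambda^3$.

For the lower bound, use the strip (\ref{width}) and choose the oxygen pressure so that $\delta=\int_0^{h_0}e^{\tau(0,z)}dz$. By (\ref{strip}), $\tau(0,z)<0$ for $z<h_0$. Thus $\delta<h_0\le He^{-M}$, and (\ref{standing}) holds. The line $x=0$ is a gradient line, so $h(0)=h_0$ for a single strip.

The field $\tau$ of this strip decreases strictly with $|x|$. By the first inequality in (\ref{vertical}), no point of $\Gamma$ lies above $h_0$. For the same reason, the part of $\Gamma$ outside any neighborhood of $x=0$ lies deeper than $h_0$ by a fixed amount. Near $x=0$, the profile is even and equals $h_0+\kappa_*x^2/2+O(x^4)$. For small $\lambda$, the envelope (\ref{envelope}) of its translates by multiples of $\lambda$ therefore coincides with this profile on $|x|\le\lambda/2$. Its amplitude is $\kappa_*\lambda^2/8+O(\lambda^4)$.
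\end{proof}

The ratio of (\ref{seq}) to the steady bound (\ref{expbound}) grows exponentially in $1/\lambda$. In the example above, $\kappa_*=0.15$ mm$^{-1}$ and $a=0.84$ mm. The leading term of (\ref{seq}) is $19\ \mu$m at $\lambda=1$ mm, against the steady bound of about $0.5\ \mu$m. At $\lambda=0.5$ mm it is $4.7\ \mu$m, against about $0.5$ nm.

The strip can also be repeated at an interval $\Lambda\gg H$ that is a multiple of $\lambda$. By (\ref{poisson}), this changes the field near each crest only by $O(e^{-\pi\Lambda/2H})$. The whole sample is then written in $\Lambda/\lambda$ steps.

\subsection{Global structure control}

Lastly, we allow general fields $b(x,y)$ and prescribe the whole surface. In this subsection, lengths are measured in units of $H$. The norm $\|\eta\|_{C^2}$ is the largest of the suprema of $|\eta|$, $|\nabla\eta|$ and $|\nabla^2\eta|$, where the last symbol denotes the matrix of second derivatives. We write $\Delta_\parallel$ for the lateral Laplacian. Constants depend only on $\delta$.

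\begin{result}\label{r4}
There is a constant $c_0>0$ with the following property. Let $\eta(\bx)$ be any $C^2$ relief with
\[
\|\eta\|_{C^2}\le c_0\min(M,1).
\]
For each point $\bx_0$ there is a field $|b|\le M$ whose surface satisfies $h\ge\delta+\eta$ everywhere, with equality at $\bx_0$. Hence $\delta+\eta$ is exactly the envelope of these surfaces. If only the points $\bx_0$ of a square grid of spacing $s$ are used, the final surface differs from $\delta+\eta$ by at most $Cs^2$.
\end{result}

The conformal map is not available in 3D. We use instead an expansion for weak heating, with control of the curvature. Stability results of this type are known for the obstacle problem \cite{Schaeffer,Serfaty}, and we give a direct proof for the slab. Fix $0<\alpha<1$, and let $C^{m,\alpha}$ denote the spaces of bounded H\"older functions.

\begin{lemma}
For small $\|b\|_\infty$, the gel surface is a graph $h[b]\in C^{2,\alpha}$ that depends smoothly on $b$, and
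\begin{equation}
\|h[b]-\delta+Lb\|_{C^{2,\alpha}}\le C\|b\|_\infty^2 .
\label{linear}
\end{equation}
Here $L$ multiplies the Fourier mode of wave number $q$ by $\sinh q\delta/(q\cosh q)$.
\end{lemma}

\begin{proof}
For a trial surface $h$ near $\delta$, solve
\[
\nabla^2V=F_z\ \ (0<z<h),\qquad V_z=F\ \ (z=0),\qquad V=0\ \ (z=h).
\]
Rescale $z$ by $\delta/h(\bx)$ to make the layer flat. The flat mixed problem is uniquely solvable in $C^{2,\alpha}$, by the maximum principle and the Schauder estimates \cite{GT}. All derivatives of $\tau$ are bounded by multiples of $\|b\|_\infty$ in $z\le(1+\delta)/2$. Hence the coefficients and the data, and therefore $V$, depend smoothly on $(h,b)\in C^{2,\alpha}\times L^\infty$.

Put $u=-\int_z^hV\,dz'$ and $U(\bx)=u(\bx,0)$. Then $u=|\nabla u|=0$ on $z=h$. The lateral gradient of $V$ on that surface is $-V_z\nabla h$, so differentiation gives
\[
\nabla^2u=F+Q(\bx),\qquad Q=\big[(1+|\nabla h|^2)V_z-F\big]_{z=h}\in C^{1,\alpha}.
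\]
On the top, $u_{zz}=F$, and thus $\Delta_\parallel U=Q$. Consequently
\[
\mathcal G(h,b)=U-1-Q=(1-\Delta_\parallel)(U-1)
\]
is a smooth map into $C^{1,\alpha}$. If $\mathcal G=0$, then $U=1$ because $U$ is bounded, and so $Q=0$.

At $(h,b)=(\delta,0)$ we have $V=2(z-\delta)/\delta^2$ and $\mathcal G=0$. Consider a variation of $h$ with Fourier amplitude $\hat h$ and a variation $B\cosh qz$ of $\tau$, where $B=\hat b/\cosh q$. The linearized problem for $V$ has the solution
\[
\hat V=\frac{2}{\delta^2}\left[B\Big(z\cosh qz+\frac{\sinh qz}{q}-\Big(\delta+\frac{\tanh q\delta}{q}\Big)\cosh qz\Big)-\hat h\,\frac{\cosh qz}{\cosh q\delta}\right].
\]
Integrating over $0<z<\delta$, we find that the variation of $\mathcal G$ is
\[
m(q)\Big(\hat h+\frac{\sinh q\delta}{q}\,B\Big),\qquad m(q)=\frac{2}{\delta^2}(1+q^2)\frac{\tanh q\delta}{q}.
\]
As functions of the wave vector, $m$ and $1/m$ are smooth symbols of orders $1$ and $-1$. A symbol of order $r$ maps the H\"older space of exponent $\gamma$ boundedly into that of exponent $\gamma-r$, when both exponents are positive and not integers \cite{Stein}. Hence $m$ is an isomorphism from $C^{2,\alpha}$ to $C^{1,\alpha}$. The implicit function theorem gives a smooth solution $h[b]$ of $\mathcal G=0$ that satisfies (\ref{linear}).

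For small $b$, $V_z$ is close to $2/\delta^2$. Thus $V<0$ and $u>0$ above the surface. The function $u$, extended by zero, is then the unique solution of (\ref{oxygen}).
\end{proof}

\begin{proof}[Proof of Result \ref{r4}]
Take $\bx_0=0$ and put $G=e^{-|\bx|^2}$. The multiplier of $L^{-1}$ is smooth and grows only exponentially, while the Fourier transforms of $G$ and $\bx G$ decay like Gaussians. Thus $L^{-1}G$ and $L^{-1}(\bx G)$ are bounded, and $L^{-1}1=1/\delta$. For a small $\varepsilon>0$ and parameters $|(\mu,\bv)|\le\varepsilon$, choose
\[
b=-L^{-1}\big[\varepsilon(1-G)+(\mu+\bv\cdot\bx)G\big].
\]
Then $\|b\|_\infty\le C\varepsilon$, and the Lemma gives
\[
h[b]=\delta+\varepsilon(1-G)+(\mu+\bv\cdot\bx)G+r,\qquad\|r\|_{C^2}\le C\varepsilon^2 .
\]

Suppose that $\|\eta\|_{C^2}\le\theta\varepsilon$. The map
\[
(\mu,\bv)\mapsto\big(\eta(0)-r(0),\ \nabla\eta(0)-\nabla r(0)\big)
\]
is continuous, and its values have size at most $C(\theta+\varepsilon)\varepsilon$. For small $\theta$ and $\varepsilon$, it maps the ball of radius $\varepsilon$ into itself. By Brouwer's theorem it has a fixed point. At the fixed point, the function
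\[
R=h[b]-\delta-\eta-\varepsilon(1-G)=(\mu+\bv\cdot\bx)G+r-\eta
\]
vanishes at the origin together with its gradient, and $\|R\|_{C^2}\le C(\theta+\varepsilon)\varepsilon$. Hence
\[
|R|\le C(\theta+\varepsilon)\,\varepsilon\min(|\bx|^2,1).
\]
On the other hand, $1-G$ lies between $(1-e^{-1})\min(|\bx|^2,1)$ and $|\bx|^2$. For small $\theta$ and $\varepsilon$, we conclude that
\[
0\le h[b]-\delta-\eta\le2\varepsilon|\bx|^2 .
\]
Fix such a $\theta$, and take $\varepsilon=c_1\min(M,1)$ with $c_1$ small enough that also $|b|\le M$. This proves the first claim with $c_0=\theta c_1$. Applying the last inequality at the nearest grid point gives the error $Cs^2$.
\end{proof}

Result \ref{r4} covers stripes of any direction and any short wavelength, with amplitude up to a constant times $\lambda^2$. It also covers patterns whose direction, wavelength and amplitude vary from place to place, and patterns confined to a square, a circle or a heart. The relief need not be analytic, in contrast to the steady stripe surfaces of Result \ref{r1}.

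\section{Discussion}

The results separate two questions that are joined in the conclusion of Ref.~\cite{Mizoue}. One is whether a temperature field can retune the spontaneous $2$ mm corrugation. Our model does not contain that corrugation, and we leave this question open. The other is whether a temperature field can give the gel surface a chosen wavelength and amplitude. In the model it can. A steady wire array writes a relief with its own period of $5$--$30$ mm, which need not shift a spectral peak near $2$ mm. To write a much finer pattern with a useful amplitude, the heater should be moved. Packing the wires more densely does not help.

The exact solution is stable against errors in the reaction rate. Suppose that the true rate differs from $F$ by a factor between $e^{-2\epsilon}$ and $e^{2\epsilon}$, with $\delta e^{M+\epsilon}<H$. By the comparison principle, the true surface lies between the level curves $\psi=\delta e^{-\epsilon}$ and $\psi=\delta e^{\epsilon}$. These are at most $2\delta e^M\sinh\epsilon$ apart along each gradient line. For example, the full Arrhenius law differs from our exponential form by $\beta(T-T_0)^2/T$ in the logarithm, which gives $\epsilon<0.01$ in the window used above. Weak reaction heat and weak heat loss can be bounded in the same way. This estimate controls the position of the surface, and reliefs smaller than the bound remain predictions of the ideal model.

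The other assumptions require care in an experiment. Lateral heating drives flow in a thin aqueous layer, so the solution would have to be thickened or otherwise immobilized. Monomer and initiator are consumed, which limits the number of steps. Swelling is not included, so the remaining liquid should be removed once the gel has set. Recipes that give flat slabs under uniform heating \cite{Katsuragi,MizoueESR} are a natural starting point. Programmable heater arrays \cite{Goyal} and the laser profiling system of Ref.~\cite{Mizoue} could then test the curvature law (\ref{curv}) and the amplitude law (\ref{seq}).

Some theoretical problems also remain. The limits in Results \ref{r2} and \ref{r3} are sharp for stripe heating, whereas the constant $c_0$ in Result \ref{r4} is not optimized. Heating that varies faster than the oxygen can follow is not treated.

\section{Conclusion}

We have analyzed the thermal control of a gel surface formed under oxygen inhibition. For stripe heating, the surface is a level curve of an explicit harmonic function, and the heating needed for a given surface follows from Eq.~(\ref{inverse}). Steady stripe heating reaches exactly the wavelengths and amplitudes with $A\le A_{\max}(\lambda)$. Heating in steps replaces the exponentially small short wave limit by the sharp law $A\simeq(M\lambda^2/8H)\tan(\pi h_0/2H)$, and it can write any sufficiently shallow and gently curved 3D relief.

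Within this model, an external temperature field controls the wavelength and the amplitude of the surface as well as its global structure. These predictions remain to be tested experimentally.

\end{document}
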